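\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ros}{ros}\DeclareMathOperator{\rob}{rob}
\DeclareMathOperator{\rcs}{rcs}\DeclareMathOperator{\rcb}{rcb}
\DeclareMathOperator{\los}{los}\DeclareMathOperator{\lob}{lob}
\DeclareMathOperator{\lcs}{lcs}\DeclareMathOperator{\lcb}{lcb}
\DeclareMathOperator{\lsb}{lsb}\DeclareMathOperator{\rsb}{rsb}
\DeclareMathOperator{\mak}{mak}\DeclareMathOperator{\lmak}{lmak}
\DeclareMathOperator{\bInv}{bInv}\DeclareMathOperator{\bMaj}{bMaj}
\DeclareMathOperator{\bdes}{bdes}\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\MAJ}{MAJ}\DeclareMathOperator{\cLSB}{cLSB}
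\DeclareMathOperator{\cinvLSB}{cinvLSB}\DeclareMathOperator{\cmajLSB}{cmajLSB}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\op}{op}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\emb}{emb}\DeclareMathOperator{\tie}{tie}
\DeclareMathOperator{\stat}{stat}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\euler}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}
\title[Statistics on ordered partitions of multisets]
{Statistics on Ordered Partitions of Multisets, Block Descents and $q$-Eulerian Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordered partition of a multiset is a sequence of nonempty sets which
together make up that multiset. Ishikawa, Kasraoui and Zeng found the
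generating functions of Steingr\'{\i}msson's statistics $\mak+\bInv$,
$\lmak+\bInv$ and $\cinvLSB$ on ordered partitions of a set, and Kasraoui
and Zeng treated $\bMaj$ in place of $\bInv$. We extend these results to
all multisets, with prescribed openers or closers, and to an infinite
family of block statistics containing $\bInv$ and $\bMaj$. We also find
the distributions of $\mak+\bMaj$ and $\lmak+\bMaj$ when the number of
block descents is fixed. For sets, they are the individual terms of the
Zeng--Zhang identity between $q$-Stirling and $q$-Eulerian numbers. For
multisets, they are the coefficients of Schur positive symmetric functions.
The proofs encode partitions with bars by weighted walks and compute the
transfer operators on a suitable family of polynomials.
\end{abstract}
\maketitle

{\small \tableofcontents}

\noindent{\bf MR Subject Classifications}: Primary 05A18; Secondary 05A15,
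05A30, 05E05.

\section{Introduction}

Let $\alpha=(\alpha_1,\dots,\alpha_N)\in\N^N$ have sum $|\alpha|=n\ge1$.
An \emph{ordered partition of content $\alpha$} is a sequence
$\pi=B_1-B_2-\cdots-B_k$ of nonempty subsets of $[N]=\{1,\dots,N\}$, its
\emph{blocks}, such that each letter $v$ lies in exactly $\alpha_v$ blocks.
Let $\OP_\alpha^k$ be the set of those with $k$ blocks. For $\alpha=(1^n)$
these are the ordered partitions of the set $[n]$, and we write $\OP_n^k$.
For $k=n$ they are the rearrangements of the word
$1^{\alpha_1}\cdots N^{\alpha_N}$.

We use the notation $[m]_{p,q}=(p^m-q^m)/(p-q)$,
$[m]_{p,q}!=[1]_{p,q}\cdots[m]_{p,q}$ and
\[
\qb{m}{r}_{p,q}=\frac{[m]_{p,q}!}{[r]_{p,q}!\,[m-r]_{p,q}!},\qquad
\qb{k}{\rho}_{p,q}=\frac{[k]_{p,q}!}{\prod_v[\rho_v]_{p,q}!}
\quad(\rho\in\N^N,\ |\rho|=k).
\]
The first coefficient is zero unless $0\le r\le m$. A single subscript means
that the other parameter is $1$, and a missing subscript means $q$. Also
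$(z;q)_m=(1-z)(1-zq)\cdots(1-zq^{m-1})$.

The $q$-Stirling numbers $S_q(n,k)$ are determined by
\begin{equation}\label{eq:stirling}
\sum_{n\ge k}S_q(n,k)\,y^n=\frac{y^kq^{\binom k2}}{\prod_{i=1}^k(1-y[i]_q)} .
\end{equation}
The $q$-Eulerian number $\euler{n}{d}_q$ counts the permutations of $[n]$
with $d$ descents by major index. Zeng and Zhang~\cite{ZZ} proved that
\begin{equation}\label{eq:ZZ}
[k]_q!\,S_q(n,k)=\sum_{s=0}^{k-1}q^{ks}\qb{n-k+s}{s}_q\euler{n}{k-s-1}_q .
\end{equation}
This identity led Steingr\'{\i}msson~\cite{St} to the following notion.

\begin{defn}
A statistic on $\OP_n^k$ is \emph{Euler-Mahonian} if its distribution is
$[k]_q!\,S_q(n,k)$.
\end{defn}

He conjectured that $\mak+\bInv$, $\lmak+\bInv$, $\cinvLSB$ and their
analogues with $\bMaj$ in place of $\bInv$ are Euler-Mahonian. Ishikawa,
Kasraoui and Zeng \cite[Theorem~2.3]{IKZ} settled the first three cases by
computing two multivariate generating functions. Kasraoui and
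Zeng~\cite{KZ} then proved all the cases bijectively, with refinements by
the relative order of the blocks and by type. Kasraoui~\cite{K2} showed that
$\mak$ and $\lmak$ can be exchanged without changing the block descents.

Identity \eqref{eq:ZZ} was proved bijectively by Remmel and
Wilson~\cite{RW}, using a major index related to another statistic of
\cite{St}, called bmajmil. Wilson~\cite{Wi} and Rhoades~\cite{Rh} showed that
four statistics, inv, maj, dinv and minimaj, are equidistributed on
$\OP_\alpha^k$; see also \cite{CF}. These statistics describe the Delta
conjecture at $t=0$ \cite{HRW,HRS,GHRY}. To our knowledge the statistics in
Steingr\'{\i}msson's conjectures have not been extended to $\OP_\alpha^k$,
nor related to the individual terms of \eqref{eq:ZZ}.

In this paper we do both. Theorem~\ref{thm:A} extends the generating
functions of \cite{IKZ,KZ} to every content and to an infinite family of
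block statistics. Theorem~\ref{thm:B} keeps track of the number of block
descents, again for every content. In particular, the $s$-th term of
\eqref{eq:ZZ} is the distribution of $\mak+\bMaj$ on the partitions with $s$
block descents. For $s=0$ this amounts to the theorem on the permutation
statistic MAK of Foata and Zeilberger~\cite{FZ}, which was extended to words
in \cite{CSZ} and refined further in \cite{Liu}.

Several of our tools are borrowed. Traces and walks come from
\cite{IKZ,KZ}, and the simultaneous insertion of equal letters is used in
\cite{Wi}. The family of block statistics is modelled on the word statistics
of Rawlings~\cite{Ra} and Kasraoui~\cite{K1}. The use of bars goes back to
MacMahon~\cite{Mac} and to Gessel and Stanley~\cite{GS}; it was recently
applied to such statistics on permutations in \cite{Gr}. The main new steps
are the weighting of equal letters in Theorem~\ref{thm:type} and
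Lemma~\ref{lem:key}, which takes the place of the determinants of \cite{IKZ}.

\section{Definitions and main results}

\subsection{Definitions}
Let $\pi=B_1-\cdots-B_k\in\OP_\alpha^k$. The least and greatest elements of a
block are its \emph{opener} and \emph{closer}. Let $\rho_v$ and $\kappa_v$ be
the numbers of blocks with opener $v$ and with closer $v$, and put
$\op\pi=\rho$ and $\cl\pi=\kappa$. The pair $(\rho,\kappa)$ is the
\emph{type} of $\pi$, and $\OP_\alpha^k(\rho,\kappa)$ is the set of
partitions of that type. We write $\rho\le\alpha$ if $\rho_v\le\alpha_v$ for
all $v$.

Each of the following eight statistics counts the triples $(x,a,b)$ with
$x\in B_a$ that satisfy the conditions in its row and column:
\[
\begin{array}{c|cccc}
 &\min B_b<x&\min B_b\ge x&\max B_b\le x&\max B_b>x\\ \hline
b>a&\ros&\rob&\rcs&\rcb\\
b<a&\los&\lob&\lcs&\lcb
\end{array}
\]
On $\OP_n^k$ there are no ties, and these are the statistics of \cite{St}.
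Our rule for ties treats a letter equal to an end of another block as lying
just outside that block. As in \cite{St,IKZ}, put
\begin{gather*}
\lsb=\los-\lcs,\qquad \rsb=\ros-\rcs,\qquad \mak=\ros+\lcs,\\
\lmak=n(k-1)-\los-\rcs=\lob+\rcb .
\end{gather*}
Let $\inv\pi$ be the number of pairs $a<b$ with $\min B_a>\min B_b$.
Wilson's statistic inv in \cite{Wi} is our $\ros$.

\begin{defn}
A \emph{threshold} is a map $g:\{1,2,\dots\}\to\{1,2,\dots,\infty\}$ with
$g(v)\ge v$ for all $v$. It need not be monotone. Let $\Des_g\pi$ be the set
of $a\in[k-1]$ with $\min B_a>g(\max B_{a+1})$, and put
$\bdes_g\pi=|\Des_g\pi|$ and
\begin{align*}
\bMaj_g\pi&=\sum_{a\in\Des_g\pi}a+\#\{a<b:\ \max B_b<\min B_a\le g(\max B_b)\},\\
\MAJ_g\pi&=\sum_{a\in\Des_g\pi}a+\#\{a<b:\ \min B_b<\min B_a\le g(\max B_b)\},\\
\cLSB_g\pi&=\lsb\pi+k(k-1)-\bMaj_g\pi .
\end{align*}
\end{defn}

For $g=\infty$ the last three statistics are $\bInv$, $\inv$ and $\cinvLSB$.
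For $g=\id$ they are $\bMaj$, the statistic $\MAJ$ of \cite{KZ}, and
$\cmajLSB$; in this case $\bdes=\bdes_\id$ is the number of \emph{block
descents}. If $k=n$, then $\bMaj_g$ is one of the Mahonian word statistics of
\cite{K1}, and $g(v)=v+r-1$ gives the $r$-major index of \cite{Ra}.

For example, here are the elements of $\OP^3_{(2,2)}$, with slashes between
the blocks:
\[
\begin{array}{c|cccccc}
\pi&12/1/2&12/2/1&1/12/2&2/12/1&1/2/12&2/1/12\\ \hline
\mak&3&3&4&4&5&5\\
\lsb&0&0&-1&-1&-2&-2\\
\bInv&0&1&0&1&0&1\\
\bMaj&0&2&0&0&0&1\\
\bdes&0&1&0&0&0&1
\end{array}
\]
Thus $\lsb$ may be negative when letters repeat.

\begin{prop}\label{prop:lin}
Let $\gamma=\sum_{w\le v}\alpha_v\kappa_w-k$ and
$\gamma'=\sum_{w\ge v}\alpha_v\rho_w-k$. On $\OP_\alpha^k(\rho,\kappa)$ we have
\begin{align*}
\mak&=\rsb+\gamma,&\mak+\lsb&=\ros+\los=n(k-1)-\gamma',\\
\lmak&=\rsb+\gamma',&\lmak+\lsb&=\rcb+\lcb=n(k-1)-\gamma .
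\end{align*}
\end{prop}

\begin{proof}
We have $\ros+\rob=\rcs+\rcb$ and $\los+\lob=\lcs+\lcb$, and these two
quantities add up to $n(k-1)$. There are $\gamma+k$ triples $(x,a,b)$ with
$x\in B_a$ and $\max B_b\le x$, and $k$ of them have $a=b$. So
$\lcs+\rcs=\gamma$, and likewise $\lob+\rob=\gamma'$. The four relations follow.
\end{proof}

We shall use three standard expansions. The first two are
\begin{equation}\label{eq:qbin}
(x;q)_m=\sum_e(-1)^eq^{\binom e2}\qb me x^e,\qquad
\frac1{(x;q)_{m+1}}=\sum_r\qb{m+r}{r}x^r .
\end{equation}
Equivalently, $q^{\binom e2}\qb me$ counts the $e$-subsets of
$\{0,\dots,m-1\}$ by their sum, and $\qb{m+r}r$ counts the $r$-multisets on
$\{0,\dots,m\}$ by their sum. The third says that for $J\subseteq[k-1]$,
\begin{equation}\label{eq:bars}
\sum_{j\ge0}z^j\sum_f t^{f_1+\cdots+f_k}
=\frac{z^{|J|}\,t^{\sum_{a\in J}a}}{(z;t)_{k+1}},
\end{equation}
where $f$ ranges over the integer sequences $j\ge f_1\ge\cdots\ge f_k\ge0$
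with $f_a>f_{a+1}$ for $a\in J$. It follows from \eqref{eq:qbin} on
subtracting $\#\{b\in J:b\ge a\}$ from $f_a$.

\subsection{Main results}
Our first theorem extends \cite[Theorem~2.3]{IKZ}.

\begin{thm}\label{thm:A}
Let $g$ be a threshold, and let $\rho,\kappa\le\alpha$ with
$|\rho|=|\kappa|=k$. Then
\begin{align}
\sum_{\substack{\pi\in\OP_\alpha^k\\ \op\pi=\rho}}
&p^{(\mak+\bMaj_g)\pi}q^{\cLSB_g\pi}t^{\MAJ_g\pi}
=(pq)^{\binom k2}\sum_{\substack{\pi\in\OP_\alpha^k\\ \op\pi=\rho}}
p^{\ros\pi}q^{\los\pi}t^{\inv\pi}\label{eq:A1}\\
&=(pq)^{\binom k2}\qb k\rho_{tp,q}\prod_{v=1}^N(pq)^{\binom{\alpha_v-\rho_v}2}
\qb{\rho_1+\cdots+\rho_{v-1}}{\alpha_v-\rho_v}_{p,q},\nonumber\\
\sum_{\substack{\pi\in\OP_\alpha^k\\ \cl\pi=\kappa}}
&p^{(\lmak+\bMaj_g)\pi}q^{\cLSB_g\pi}
=(pq)^{\binom k2}\sum_{\substack{\pi\in\OP_\alpha^k\\ \cl\pi=\kappa}}
p^{\rcb\pi}q^{\lcb\pi}\label{eq:A2}\\
&=(pq)^{\binom k2}\qb k\kappa_{p,q}\prod_{v=1}^N(pq)^{\binom{\alpha_v-\kappa_v}2}
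\qb{\kappa_{v+1}+\cdots+\kappa_N}{\alpha_v-\kappa_v}_{p,q}.\nonumber
\end{align}
If $\alpha=(1^n)$, then inserting the weight $t^{\MAJ_g\pi}$ in the first sum
of \eqref{eq:A2} changes the factor $\qb k\kappa_{p,q}=[k]_{p,q}!$ into
$[k]_{tp,q}!$.
\end{thm}

For the second theorem, call $a$ a \emph{weak descent} of a word $w$ if
$w_a\ge w_{a+1}$. Let $A_{\alpha,l}(q)$ count the rearrangements of
$1^{\alpha_1}\cdots N^{\alpha_N}$ with $l-1$ weak descents by the sum of
their weak descents. In particular $A_{(1^n),l}(q)=\euler n{l-1}_q$.
MacMahon's argument gives
\begin{equation}\label{eq:mac}
\frac{\sum_lA_{\alpha,l}(q)\,y^l}{(y;q)_{n+1}}
=\sum_{M\ge0}y^M\prod_{v=1}^Nq^{\binom{\alpha_v}2}\qb M{\alpha_v}.
\end{equation}
Indeed, choose an $\alpha_v$-subset of $\{0,\dots,M-1\}$ for each $v$. List
the pairs $(f,v)$, with $f$ in the $v$-th subset, by decreasing $f$ and then
by increasing $v$. This is a bijection onto the words $w$ equipped with a
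sequence $M-1\ge f_1\ge\cdots\ge f_n\ge0$ that is strict at the weak descents
of $w$. Now apply \eqref{eq:bars}.

\begin{thm}\label{thm:B}
Let $\stat$ be $\mak$ or $\lmak$. For every content $\alpha$ and
$0\le s<k\le n$,
\begin{equation}\label{eq:B}
\sum_{\substack{\pi\in\OP_\alpha^k\\ \bdes\pi=s}}q^{(\stat+\bMaj)\pi}
=q^{ks}\qb{n-k+s}{s}_qA_{\alpha,k-s}(q).
\end{equation}
\end{thm}

For instance, $A_{(2,2),3}=q^3+2q^4+q^5$ and $A_{(2,2),2}=q^2$. So for $k=3$
and $s=0,1$ the right-hand side is $q^3+2q^4+q^5$ and $q^5+q^6$, in agreement
with the table above.

Both theorems are proved in Section~3. They come from one formula,
Theorem~\ref{thm:joint}, which determines the joint distribution of $\bdes$,
$\mak+\bMaj$, $\cmajLSB$ and the openers. We first draw some consequences.

Write $\mathbf x^\alpha=\prod_vx_v^{\alpha_v}$, and let $s_\lambda$ be the
Schur function. For a standard Young tableau $Q$, let $\sh(Q)'$ be the
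conjugate of its shape, and let $\des Q$ and $\maj Q$ be the number and the
sum of its descents.

\begin{cor}\label{cor:schur}
Let $\stat$ be $\mak$ or $\lmak$. Then
\begin{multline}\label{eq:schur}
\sum_{|\alpha|=n}\mathbf x^\alpha\sum_{\pi\in\OP_\alpha^k}
z^{\bdes\pi}q^{(\stat+\bMaj)\pi}\\
=\sum_Q(zq^k)^{k-1-\des Q}\,q^{\maj Q}\qb{n-1-\des Q}{n-k}_q
s_{\sh(Q)'}(\mathbf x),
\end{multline}
where $Q$ ranges over the standard Young tableaux with $n$ cells. For every
threshold $g$, the value at $z=1$ is also the generating function of each of
\[
\mak+\bMaj_g,\qquad \lmak+\bMaj_g,\qquad \cLSB_g,\qquad \ros+\tbinom k2 .
\]
\end{cor}

\begin{proof}
The product in \eqref{eq:mac} is $\prod_ve_{\alpha_v}(1,q,\dots,q^{M-1})$,
where $e_d$ is the elementary symmetric function. Multiply it by
$\mathbf x^\alpha$ and sum over $\alpha$. By the dual Cauchy identity the
result is $\sum_{\lambda\vdash n}s_{\lambda'}(\mathbf x)s_\lambda(1,q,\dots,q^{M-1})$.
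By \cite[Proposition~7.19.12]{Stan},
\[
\sum_{M\ge0}y^Ms_\lambda(1,q,\dots,q^{M-1})
=\frac{\sum_{\sh(Q)=\lambda}y^{\des Q+1}q^{\maj Q}}{(y;q)_{n+1}} .
\]
Hence $\sum_\alpha A_{\alpha,l}\,\mathbf x^\alpha
=\sum_{\des Q=l-1}q^{\maj Q}s_{\sh(Q)'}$, and \eqref{eq:schur} follows from
Theorem~\ref{thm:B}. By Theorem~\ref{thm:A}, the distributions of the first
three statistics do not depend on $g$, and those of the first and third are
the distributions of $\ros+\binom k2$ and $\los+\binom k2$. Reversing the
order of the blocks exchanges $\ros$ and $\los$.
\end{proof}

The Schur expansion for $\ros$ is known \cite{Wi,HRS}, and the generating
function of $\ros$ is $\Delta'_{e_{k-1}}e_n$ at $t=0$ \cite{HRW,GHRY}. So each
statistic in Steingr\'{\i}msson's conjectures gives, up to the factor
$q^{\binom k2}$, a new combinatorial formula for this symmetric function.

\subsection{Consequences on partitions of sets}
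We now take $\alpha=(1^n)$.

\begin{cor}\label{cor:sets}
Let $\stat$ be $\mak$ or $\lmak$. For every threshold $g$,
\begin{multline*}
\sum_{n\ge k}y^n\sum_{\pi\in\OP_n^k}p^{(\stat+\bMaj_g)\pi}q^{\cLSB_g\pi}
t^{\MAJ_g\pi}u^{\binom k2-\MAJ_g\pi}\\
=\frac{y^k(pq)^{\binom k2}[k]_{tp,uq}!}{\prod_{i=1}^k(1-y[i]_{p,q})} .
\end{multline*}
In particular $\mak+\bMaj_g$, $\lmak+\bMaj_g$ and $\cLSB_g$ are Euler-Mahonian.
\end{cor}

\begin{proof}
In \eqref{eq:A1}, a letter that is not an opener contributes $[i]_{p,q}$,
where $i$ is the number of smaller openers. In \eqref{eq:A2} the same holds
with larger closers. Summing over $n$ and over the openers or closers gives
the case $u=1$. Then replace $t$ by $t/u$ and multiply by $u^{\binom k2}$.
The last assertion follows from \eqref{eq:stirling}.
\end{proof}

For $g=\infty$ this contains both formulas of \cite[Theorem~2.3]{IKZ}. The
cases $g=\infty$ and $g=\id$ are essentially those treated in \cite{KZ}.

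Next, Theorem~\ref{thm:B} explains \eqref{eq:ZZ} term by term, as bmajmil does
in \cite{St}.

\begin{cor}
On the elements of $\OP_n^k$ with $s$ block descents, $\mak+\bMaj$ and
$\lmak+\bMaj$ both have the distribution
$q^{ks}\qb{n-k+s}s_q\euler n{k-s-1}_q$.
\end{cor}

Finally, the results on multisets refine those on sets. For $\pi\in\OP_n^k$,
let $I(\pi)$ be the set of $a\in[n-1]$ such that the block of $a+1$ is not
strictly to the right of the block of $a$. Let
$F_I=\sum x_{i_1}\cdots x_{i_n}$, summed over $i_1\le\cdots\le i_n$ with
$i_a<i_{a+1}$ for $a\in I$. These fundamental quasisymmetric functions are
linearly independent, so the next result determines the joint distribution of
$I$, $\bdes$ and $\mak+\bMaj$.

\begin{cor}
The sum $\sum_{\pi\in\OP_n^k}z^{\bdes\pi}q^{(\mak+\bMaj)\pi}F_{I(\pi)}$ equals
the right-hand side of \eqref{eq:schur}. For $z=1$ one may replace $\bMaj$ by
$\bInv$.
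\end{cor}

\begin{proof}
Standardize a partition of content $\alpha$ by numbering its letters
$1,\dots,n$ in increasing order, equal letters being numbered from left to
right. The partitions with standardization $\pi$ correspond to the monomials
of $F_{I(\pi)}$. By our rule for ties, standardization preserves $\ros$,
$\lcs$ and the relations $\min B_a>\max B_b$ for $a<b$. Now apply
Corollary~\ref{cor:schur}.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\subsection{Ordered partitions and walks}
Given $\rho,\kappa\le\alpha$ with $|\rho|=|\kappa|=k$, put
\[
c_v=\sum_{w<v}\kappa_w,\qquad h_v=\sum_{w<v}\rho_w-c_v,\qquad
h_v^g=\sum_{w<v}\rho_w-\sum_{w:\,g(w)<v}\kappa_w .
\]
Thus $h_v^\id=h_v$. In a partition of type $(\rho,\kappa)$, exactly $c_v$
blocks have $\max B<v$, exactly $h_v$ have $\min B<v\le\max B$, and exactly
$h_v^g$ have $\min B<v\le g(\max B)$. In particular
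\begin{equation}\label{eq:adm}
\alpha_v-\rho_v\le h_v\qquad(1\le v\le N).
\end{equation}
Call $(\rho,\kappa)$ \emph{admissible} if \eqref{eq:adm} holds. The points
$(c_v,h_v)$, $1\le v\le N+1$, then form a walk in $\N^2$ from $(0,0)$ to
$(k,0)$. For $\alpha=(1^n)$ these are the walks of \cite{IKZ}. We give the walk
the weight
\[
W(\rho,\kappa)=\prod_{v=1}^N
q^{\alpha_vc_v+\binom{\alpha_v-\rho_v}2+\binom{\kappa_v}2}
\qb{h_v}{\alpha_v-\rho_v}_q\qb{\alpha_v}{\kappa_v}_q .
\]

\begin{thm}\label{thm:type}
For every threshold $g$ and every admissible $(\rho,\kappa)$,
\begin{multline}\label{eq:type}
\frac1{(z;t)_{k+1}}\sum_{\pi\in\OP_\alpha^k(\rho,\kappa)}
z^{\bdes_g\pi}\,t^{\MAJ_g\pi}\,q^{(\mak+\bMaj_g-\MAJ_g)\pi}\\
=W(\rho,\kappa)\sum_{j\ge0}z^j\prod_{v=1}^N\qb{j+h_v^g+\rho_v}{\rho_v}_t .
\end{multline}
\end{thm}

\begin{proof}
\emph{Step 1: the exponent of $q$.}
Let $\emb\pi$ count the triples $(x,a,b)$ with $a<b$, $x\in B_a$,
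$x\ne\min B_a$ and $\min B_b<x\le\max B_b$. Let $\tie\pi$ count the pairs $a<b$
with $\max B_a\in B_b$.

The triples counted by $\mak=\ros+\lcs$ fall into three classes. Those with
$\max B_b<x$ number $\sum_v\alpha_vc_v$. The other triples of $\lcs$ have
$\max B_b=x$, and they number $\tie\pi$. The other triples of $\ros$ have
$\min B_b<x\le\max B_b$. Among the latter, those with $x=\min B_a$ number
$(\MAJ_g-\bMaj_g)\pi$, and the rest number $\emb\pi$. Hence
\begin{equation}\label{eq:split}
\mak+\bMaj_g-\MAJ_g=\sum_v\alpha_vc_v+\emb+\tie .
\end{equation}

\emph{Step 2: bars and traces.}
Fix $j\ge0$. A \emph{barred partition} is a word made of the blocks of some
$\pi\in\OP_\alpha^k(\rho,\kappa)$, in their order, and of $j$ bars. Let $f_a$ be
the number of bars to the right of $B_a$. Call the barred partition
\emph{good} if $f_a>f_{a+1}$ for all $a\in\Des_g\pi$.

For $0\le v\le N$, its \emph{trace} $T_v$ is obtained by erasing the letters
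greater than $v$ and then the empty blocks. The bars are kept. A remaining
block is marked \emph{open} if it has lost a letter, and \emph{closed}
otherwise. So $T_0$ consists of $j$ bars, and $T_N$ is the barred partition.
The trace $T_{v-1}$ has $h_v$ open blocks, and $T_v$ arises from it by three
moves:
\begin{enumerate}
\item[(i)] insert $\rho_v$ new blocks $\{v\}$ into the gaps of $T_{v-1}$,
including the two ends, with several allowed in one gap;
\item[(ii)] add $v$ to $\alpha_v-\rho_v$ of the $h_v$ open blocks of $T_{v-1}$;
\item[(iii)] among the $\alpha_v$ blocks that now contain $v$, mark $\kappa_v$
as closed and the others as open.
\end{enumerate}
Conversely, make any such choices for $v=1,\dots,N$. No block is open at the
end, since $h_{N+1}=0$, and an open block is closed only when it receives a
letter. So we obtain a barred partition of type $(\rho,\kappa)$ whose traces
are the words we constructed. Barred partitions are thus in bijection with
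sequences of choices.

\emph{Step 3: the good choices.}
The \emph{reach} of a block $B$ of a trace is $\infty$ if $B$ is open, and
$g(\max B)$ if it is closed. A \emph{violation} in a trace is a pair of
adjacent entries $B,B'$, both blocks, such that $\min B$ exceeds the reach of
$B'$. A barred partition is good exactly when $T_N$ has no violation.

Call a block of $T_{v-1}$ \emph{high} if its reach is at least $v$, and
\emph{low} otherwise. The high blocks come from the $B_b$ with
$\min B_b<v\le g(\max B_b)$, so there are $h_v^g$ of them. Call a gap of
$T_{v-1}$ \emph{free} if it is the right end, or if it immediately precedes a
bar or a high block. We claim that $T_v$ has no violation if and only if
$T_{v-1}$ has none and move (i) uses only free gaps.

Indeed, new blocks and high blocks have reach at least $v$ in $T_v$. So the
right member of a violation, in either trace, is a low block $B'$. This block
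is the same in both traces. If a new block is placed in the gap before $B'$,
then $T_v$ has a violation at $B'$. Otherwise the entry before $B'$ is the same
in both traces, apart from its mark and possibly an added letter $v$. Then
there is a violation at $B'$ in both traces or in neither. This proves the
claim. By induction, the good barred partitions are those for which move (i)
always uses free gaps.

\emph{Step 4: the weights.}
Label each free gap of $T_{v-1}$ by the number of bars and high blocks to its
right. The labels are $0,1,\dots,j+h_v^g$, each used once. The block $B_a$ is
created in a gap with label
\[
f_a+\#\{b>a:\ \min B_b<\min B_a\le g(\max B_b)\}.
\]
So the labels chosen in all the moves (i) add up to
$\sum_af_a+\MAJ_g\pi-\sum_{a\in\Des_g\pi}a$. At the letter $v$ they form an
arbitrary $\rho_v$-multiset on $\{0,\dots,j+h_v^g\}$.

In move (ii), label each open block of $T_{v-1}$ by the number of such blocks
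to its right. The chosen labels form an arbitrary
$(\alpha_v-\rho_v)$-subset of $\{0,\dots,h_v-1\}$, and their total over all $v$
is $\emb\pi$. In move (iii), label each block containing $v$ by the number of
such blocks to its right. The closed ones give an arbitrary $\kappa_v$-subset
of $\{0,\dots,\alpha_v-1\}$, and the total over all $v$ is $\tie\pi$.

By \eqref{eq:qbin} and \eqref{eq:split}, the sum of
\[
t^{\sum_af_a+\MAJ_g\pi-\sum_{a\in\Des_g\pi}a}\;q^{(\mak+\bMaj_g-\MAJ_g)\pi}
\]
over the good barred partitions with $j$ bars is therefore
$W(\rho,\kappa)\prod_v\qb{j+h_v^g+\rho_v}{\rho_v}_t$. Multiply by $z^j$, sum
over $j$ and use \eqref{eq:bars}.
\end{proof}

\begin{cor}\label{cor:limit}
For every threshold $g$ and every admissible $(\rho,\kappa)$,
\begin{equation}\label{eq:limit}
\sum_{\pi\in\OP_\alpha^k(\rho,\kappa)}t^{\MAJ_g\pi}q^{(\mak+\bMaj_g)\pi}
=\qb k\rho_{tq}W(\rho,\kappa).
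\end{equation}
\end{cor}

\begin{proof}
Take the coefficient of $z^j$ in \eqref{eq:type} and let $j\to\infty$, working
with formal power series in $t$. The coefficient of $z^j$ in
$z^d/(z;t)_{k+1}$ tends to $1/(t;t)_k$ for each $d$. The product on the right
tends to $\prod_v1/(t;t)_{\rho_v}$. Multiply by $(t;t)_k$ and replace $t$ by $tq$.
\end{proof}

We pass from $\mak$ to $\lmak$ by reversing the walk, as is done for sets in
\cite{KZ}. Write $\bar\alpha=(\alpha_N,\dots,\alpha_1)$, and similarly for other
sequences.

\begin{lem}\label{lem:rev}
The pair $(\bdes,\lmak+\bMaj)$ on $\OP_\alpha^k(\rho,\kappa)$ has the same
distribution as $(\bdes,\mak+\bMaj)$ on $\OP_{\bar\alpha}^k(\bar\kappa,\bar\rho)$.
For every threshold $g$, the same is true of the single statistics
$\lmak+\bMaj_g$ and $\mak+\bMaj_g$.
\end{lem}

\begin{proof}
Put $\nu_v=h_v-\alpha_v+\rho_v=h_{v+1}-\alpha_v+\kappa_v$, so that
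\eqref{eq:adm} says $\nu_v\ge0$. The substitution
$(\alpha,\rho,\kappa)\mapsto(\bar\alpha,\bar\kappa,\bar\rho)$ reverses the
sequence $(h_1,\dots,h_{N+1})$. Hence it reverses the sequences $(\nu_v)$ and
$(h_v+\rho_v)=(h_{v+1}+\kappa_v)$, and it preserves admissibility. It also
exchanges the numbers $\gamma$ and $\gamma'$ of Proposition~\ref{prop:lin}.

Let $(\rho,\kappa)$ be admissible. Take $g=\id$ and $t=q$ in \eqref{eq:type}, and
divide by $q^\gamma$. Since $\gamma=\sum_v(\alpha_vc_v+\alpha_v\kappa_v-\kappa_v)$,
the coefficient of $z^j$ in
$(z;q)_{k+1}^{-1}\sum_\pi z^{\bdes\pi}q^{(\rsb+\bMaj)\pi}$ is
\[
\prod_{v=1}^N
\frac{q^{\binom{\alpha_v-\rho_v}2+\binom{\alpha_v-\kappa_v}2-\binom{\alpha_v}2}\,
[\alpha_v]!\,[h_v]!\,[j+h_v+\rho_v]!}
{[\rho_v]!\,[\kappa_v]!\,[\alpha_v-\rho_v]!\,[\alpha_v-\kappa_v]!\,
[\nu_v]!\,[j+h_v]!}\,.
\]
As $h_1=h_{N+1}=0$, this product is invariant under the substitution. The first
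assertion now follows from $\mak=\rsb+\gamma$ and $\lmak=\rsb+\gamma'$. On a
fixed type $\lmak-\mak$ is constant, so by \eqref{eq:limit} the distributions in
the second assertion do not depend on $g$.
\end{proof}

\subsection{Generating functions of walks}
We now take $g=\id$ and $t=q$, and we sum \eqref{eq:type} over $\kappa$. Encode
the point $(c,h)$ by the monomial $X^cY^h$, and put
\begin{equation}\label{eq:P}
P_m(X,Y)=\prod_{i=0}^{m-1}(Y+q^iX)=\sum_cq^{\binom c2}\qb mcX^cY^{m-c}.
\end{equation}
Fix $j\ge0$. For $0\le r\le d$ and $e=d-r$, define a linear operator $L_{d,r}$ on
polynomials in $X,Y$ by
\[
L_{d,r}(X^cY^h)=q^{dc+\binom e2}\qb he\qb{j+h+r}r\,X^cY^{h-e}P_d(X,Y),
\]
which is zero if $h<e$. On expanding $P_{\alpha_v}$ by \eqref{eq:P}, we see that
$L_{\alpha_v,\rho_v}$ sends $(c,h)$ to $(c+\kappa_v,h+\rho_v-\kappa_v)$ with the
weight that \eqref{eq:type} gives to this step. Hence
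\begin{equation}\label{eq:transfer}
[z^j]\,\frac{\sum_{\op\pi=\rho}z^{\bdes\pi}q^{(\mak+\bMaj)\pi}}{(z;q)_{k+1}}
=[X^kY^0]\;L_{\alpha_N,\rho_N}\cdots L_{\alpha_1,\rho_1}(1),
\end{equation}
where $\pi\in\OP_\alpha^k$ and the brackets extract coefficients. The key point is
that these operators act simply on the polynomials $X^lP_m$.

\begin{lem}\label{lem:key}
For $l,m\ge0$, $0\le r\le d$ and $e=d-r$,
\begin{multline*}
L_{d,r}(X^lP_m)=q^{dl+\binom e2}\sum_{s=0}^r(-1)^sq^{s(j+m+d)}
\qb m{e+s}\qb{e+s}s\\
\times\qb{j+m+r-s}{r-s}X^{l+s}P_{m+r-s}.
\end{multline*}
\end{lem}

\begin{proof}
Since $L_{d,r}(X^lP_m)=q^{dl}X^lL_{d,r}(P_m)$, we may assume $l=0$. By
\eqref{eq:P},
\[
L_{d,r}(P_m)=q^{\binom e2}P_d\sum_cq^{\binom c2+dc}\qb mc\qb{m-c}e
\qb{j+m-c+r}rX^cY^{m-c-e}.
\]
For $0\le c\le m$, compare the coefficients of $x^r$ in
\[
\frac1{(x;q)_{j+m-c+1}}=\frac{(q^{j+m-c+1}x;q)_c}{(x;q)_{j+m+1}} .
\]
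This gives
\[
\qb{j+m-c+r}r=\sum_{s=0}^r(-1)^sq^{\binom s2+s(j+m-c+1)}\qb cs\qb{j+m+r-s}{r-s}.
\]
Insert this expansion and put $c=s+i$. We have
\begin{gather*}
\qb mc\qb{m-c}e\qb cs=\qb m{e+s}\qb{e+s}s\qb{m-e-s}i,\\
\binom c2+dc+\binom s2+s(j+m-c+1)=\binom i2+di+s(j+m+d).
\end{gather*}
For fixed $s$ with $e+s\le m$, the sum over $i$ is therefore
\[
\sum_iq^{\binom i2+di}\qb{m-e-s}iX^{s+i}Y^{m-e-s-i}=X^sP_{m-e-s}(q^dX,Y).
\]
Finally, $P_d(X,Y)\,P_{m-e-s}(q^dX,Y)=P_{m+r-s}(X,Y)$.
\end{proof}

For $\tau\in\N^N$ with $\tau\le\alpha$, put $\mu_v=\tau_1+\cdots+\tau_{v-1}$,
$E_v=\alpha_v-\tau_v$ and
\[
D(\tau)=q^{\binom{|\tau|}2}\qb{|\tau|}\tau\prod_{v=1}^N
q^{\binom{E_v}2}\qb{\mu_v}{E_v}.
\]

\begin{thm}\label{thm:joint}
For $\rho\le\alpha$ with $|\rho|=k$,
\begin{multline}\label{eq:joint}
\sum_{\substack{\pi\in\OP_\alpha^k\\ \op\pi=\rho}}z^{\bdes\pi}q^{(\mak+\bMaj)\pi}
=\sum_{\substack{\sigma,\tau\in\N^N\\ \sigma+\tau=\rho}}
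(-1)^{|\sigma|}(z;q)_{|\sigma|}\,D(\tau)\\
\times\prod_{v=1}^Nq^{\binom{\sigma_v}2+\sigma_v(1+|\tau|+E_{v+1}+\cdots+E_N)}
\qb{E_v}{\sigma_v}.
\end{multline}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:key} $N$ times to $1=P_0$, calling the $v$-th summation
index $\sigma_v$, and put $\tau=\rho-\sigma$. The $v$-th operator acts on
$X^{\sigma_1+\cdots+\sigma_{v-1}}P_{\mu_v}$, with $e=E_v-\sigma_v$. We end with
$X^{k-m}P_m$, where $m=|\tau|$, and the coefficient of $X^kY^0$ there is
$q^{\binom m2}$. So \eqref{eq:transfer} equals
\begin{multline*}
\sum_{\sigma+\tau=\rho}(-1)^{k-m}q^{j(k-m)+\binom m2}
\prod_v\qb{j+\mu_v+\tau_v}{\tau_v}\\
\times\prod_vq^{\binom{E_v-\sigma_v}2+\sigma_v(\mu_v+\alpha_v+\cdots+\alpha_N)}
\qb{\mu_v}{E_v}\qb{E_v}{\sigma_v}.
\end{multline*}
The first product telescopes to $\qb{j+m}m\qb m\tau$. In the second product,
\begin{multline*}
\binom{E_v-\sigma_v}2+\sigma_v(\mu_v+\alpha_v+\cdots+\alpha_N)\\
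=\binom{E_v}2+\binom{\sigma_v}2+\sigma_v(1+m+E_{v+1}+\cdots+E_N).
\end{multline*}
It remains to sum over $j$, using
\[
(z;q)_{k+1}\sum_{j\ge0}(zq^{k-m})^j\qb{j+m}m
=\frac{(z;q)_{k+1}}{(zq^{k-m};q)_{m+1}}=(z;q)_{k-m}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We first evaluate the middle sum in \eqref{eq:A1}, by the insertion method of
\cite{Wi}. Insert the letters $1,\dots,N$ in turn. When we reach $v$, there are
$m=\rho_1+\cdots+\rho_{v-1}$ old blocks. A new block with $i$ old blocks to its
right has weight $(tp)^iq^{m-i}$, so the $\rho_v$ new blocks contribute
$\qb{m+\rho_v}{\rho_v}_{tp,q}$. A letter $v$ added to an old block with $i$ old
blocks to its right has weight $p^iq^{m-1-i}$, so these letters contribute
$(pq)^{\binom{\alpha_v-\rho_v}2}\qb m{\alpha_v-\rho_v}_{p,q}$. This proves the
second equality in \eqref{eq:A1}. The map $x\mapsto N+1-x$ on letters takes
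$(\ros,\los)$ to $(\rcb,\lcb)$ and openers to closers, so it gives the second
equality in \eqref{eq:A2}.

Now put $z=1$ in \eqref{eq:joint}. Only the term $\sigma=0$ survives, and it
equals $D(\rho)$. Comparing with \eqref{eq:limit} for $g=\id$ and $t=1$, we get
\begin{equation}\label{eq:sumW}
\sum_\kappa W(\rho,\kappa)=q^{\binom k2}\prod_vq^{\binom{\alpha_v-\rho_v}2}
\qb{\rho_1+\cdots+\rho_{v-1}}{\alpha_v-\rho_v},
\end{equation}
where $\kappa$ is such that $(\rho,\kappa)$ is admissible. Apply \eqref{eq:limit}
again, with $g$ and $t$ arbitrary. It shows that on the set $\{\op\pi=\rho\}$ the
pairs
\[
(\MAJ_g,\ \mak+\bMaj_g)\qquad\text{and}\qquad\bigl(\inv,\ \ros+\tbinom k2\bigr)
\]
are equidistributed. By Proposition~\ref{prop:lin},
\[
(\mak+\bMaj_g)+\cLSB_g=\bigl(\ros+\tbinom k2\bigr)+\bigl(\los+\tbinom k2\bigr),
\]
and this quantity is constant on that set. This proves \eqref{eq:A1}.

By Lemma~\ref{lem:rev}, the distribution of $\lmak+\bMaj_g$ on
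$\{\cl\pi=\kappa\}\subseteq\OP_\alpha^k$ is that of $\mak+\bMaj_g$ on
$\{\op\pi=\bar\kappa\}\subseteq\OP_{\bar\alpha}^k$. By \eqref{eq:A1} and the map
$x\mapsto N+1-x$, it is therefore the distribution of $\rcb+\binom k2$ on
$\{\cl\pi=\kappa\}$. Moreover
\[
(\lmak+\bMaj_g)+\cLSB_g=\rcb+\lcb+k(k-1)
\]
is constant on this set. This proves \eqref{eq:A2}.

Finally let $\alpha=(1^n)$. By \eqref{eq:limit} and Proposition~\ref{prop:lin},
the sum of $p^{\lmak+\bMaj_g}q^{\cLSB_g}t^{\MAJ_g}$ over any type is
$[k]_{tp,q}!$ times a factor that does not involve $t$. This gives the last
assertion. \qed

\begin{rmk}
For $g=\infty$ and $j=0$, every gap in the proof of Theorem~\ref{thm:type} is
free, and the moves (i) amount to choosing the word
$(\min B_1,\dots,\min B_k)$. So \eqref{eq:sumW} shows that, for $g=\infty$, the
first equality in \eqref{eq:A1} holds even with this word fixed. For sets this
is the refinement in \cite[Theorem~3.1]{KZ}.
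\end{rmk}

\subsection{Proof of Theorem \ref{thm:B}}
By \eqref{eq:mac} we have $A_{\bar\alpha,l}=A_{\alpha,l}$. So by
Lemma~\ref{lem:rev} it is enough to treat $\mak$. Put
\[
\Phi_k(z)=\sum_{\pi\in\OP_\alpha^k}z^{\bdes\pi}q^{(\mak+\bMaj)\pi},\qquad
D_m=\sum_{\tau\le\alpha,\ |\tau|=m}D(\tau).
\]
We sum \eqref{eq:joint} over all $\rho\le\alpha$ with $|\rho|=k$. Fix $\tau$ with
$|\tau|=m$, so that $E_1+\cdots+E_N=n-m$. By \eqref{eq:qbin},
\begin{multline*}
\sum_{\sigma}(-y)^{|\sigma|}\prod_v
q^{\binom{\sigma_v}2+\sigma_v(1+m+E_{v+1}+\cdots+E_N)}\qb{E_v}{\sigma_v}\\
=\prod_v(yq^{1+m+E_{v+1}+\cdots+E_N};q)_{E_v}=(yq^{m+1};q)_{n-m}.
\end{multline*}
Consequently
\begin{align}
\Phi_k(z)&=\sum_{m\le k}(z;q)_{k-m}\,D_m\,[y^{k-m}](yq^{m+1};q)_{n-m}\label{eq:Phi1}\\
&=\sum_{m\le k}(-1)^{k-m}q^{\binom{k+1}2-\binom{m+1}2}\qb{n-m}{k-m}
(z;q)_{k-m}\,D_m .\label{eq:Phi2}
\end{align}

Let $l=k-s$. The coefficient of $z^s$ in $(z;q)_{k-m}$ is
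$(-1)^sq^{\binom s2}\qb{k-m}s$, which vanishes unless $m\le l$. Also
\[
\qb{n-m}{k-m}\qb{k-m}s=\qb{n-l}s\qb{n-m}{l-m},\qquad
\binom{k+1}2+\binom s2=ks+\binom{l+1}2 .
\]
So \eqref{eq:Phi2} gives
\begin{equation}\label{eq:reduce}
[z^s]\,\Phi_k(z)=q^{ks}\qb{n-k+s}s\,\Phi_{k-s}(0).
\end{equation}

It remains to show that $\Phi_l(0)=A_{\alpha,l}(q)$. By \eqref{eq:Phi1},
\begin{equation}\label{eq:zero}
\frac{\sum_l\Phi_l(0)\,y^l}{(y;q)_{n+1}}
=\sum_m\frac{D_m\,y^m}{(y;q)_{m+1}}
=\sum_{M\ge0}y^M\sum_{m\le M}D_m\qb Mm .
\end{equation}
For $|\tau|=m\le M$ we have
\[
D(\tau)\qb Mm=\prod_{v=1}^Nq^{\binom{\alpha_v-\tau_v}2}\qb{\mu_v}{\alpha_v-\tau_v}
\cdot q^{\mu_v\tau_v+\binom{\tau_v}2}\qb{M-\mu_v}{\tau_v}.
\]
When $\mu_v\le M$, the $v$-th factor counts, by their sum, the $\alpha_v$-subsets
of $\{0,\dots,M-1\}$ with exactly $\tau_v$ elements at least $\mu_v$. Its sum over
$0\le\tau_v\le M-\mu_v$ is thus $q^{\binom{\alpha_v}2}\qb M{\alpha_v}$, whatever
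the value of $\mu_v$. Summing over $\tau_N,\tau_{N-1},\dots,\tau_1$ in this order,
we obtain
\[
\sum_{m\le M}D_m\qb Mm=\prod_{v=1}^Nq^{\binom{\alpha_v}2}\qb M{\alpha_v}.
\]
Hence \eqref{eq:zero} coincides with \eqref{eq:mac}, so
$\Phi_l(0)=A_{\alpha,l}(q)$. With \eqref{eq:reduce}, this proves \eqref{eq:B}. \qed

\begin{rmk}
Theorem~\ref{thm:type} keeps track of $\bdes_g$ for every threshold, but we have
summed it over all types, with $z$ arbitrary, only for $g=\id$. The case
$g=\infty$ has no descents. Our proof of Theorem~\ref{thm:B} uses the alternating
sum \eqref{eq:joint}, and we do not have a bijective proof.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CF} J. N. Chen and S. Fu, From $q$-Stirling numbers to the Delta
Conjecture: a viewpoint from vincular patterns, arXiv:1810.06052.

\bibitem{CSZ} R. J. Clarke, E. Steingr\'{\i}msson and J. Zeng, New
Euler-Mahonian statistics on permutations and words, Adv. in Appl. Math. 18
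(1997), 237--270.

\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is
indeed Euler-Mahonian, Stud. Appl. Math. 83 (1990), 31--59.

\bibitem{GHRY} A. Garsia, J. Haglund, J. B. Remmel and M. Yoo, A proof of the
Delta conjecture when $q=0$, Ann. Comb. 23 (2019), 317--333.

\bibitem{GS} I. Gessel and R. P. Stanley, Stirling polynomials, J. Combin.
Theory Ser. A 24 (1978), 24--33.

\bibitem{Gr} Graphical descent--maj--inv distributions: classification and
$q$-hit polynomials, preprint, arXiv:2612.10295.

\bibitem{HRW} J. Haglund, J. B. Remmel and A. T. Wilson, The Delta conjecture,
Trans. Amer. Math. Soc. 370 (2018), 4029--4057.

\bibitem{HRS} J. Haglund, B. Rhoades and M. Shimozono, Ordered set partitions,
generalized coinvariant algebras, and the Delta conjecture, Adv. Math. 329
(2018), 851--915.

\bibitem{IKZ} M. Ishikawa, A. Kasraoui and J. Zeng, Statistics on ordered
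partitions of sets and $q$-Stirling numbers, arXiv:math/0605390.

\bibitem{K1} A. Kasraoui, A classification of Mahonian maj-inv statistics,
arXiv:0804.2145.

\bibitem{K2} A. Kasraoui, New Wilf-equivalence results for dashed patterns,
arXiv:1201.4317.

\bibitem{KZ} A. Kasraoui and J. Zeng, Euler-Mahonian statistics on ordered set
partitions (II), J. Combin. Theory Ser. A 116 (2009), 539--563; arXiv:0712.1755.

\bibitem{Liu} S.-H. Liu, Mahonian statistics on words with fixed weak
right-to-left minima and on permutations with a fixed descent set,
arXiv:2604.18979.

\bibitem{Mac} P. A. MacMahon, Combinatory Analysis, Cambridge University Press,
1915--1916.

\bibitem{Ra} D. Rawlings, The $r$-major index, J. Combin. Theory Ser. A 31
(1981), 175--183.

\bibitem{RW} J. B. Remmel and A. T. Wilson, An extension of MacMahon's
equidistribution theorem to ordered set partitions, J. Combin. Theory Ser. A 134
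(2015), 242--277.

\bibitem{Rh} B. Rhoades, Ordered set partition statistics and the Delta
conjecture, J. Combin. Theory Ser. A 154 (2018), 172--217.

\bibitem{Stan} R. P. Stanley, Enumerative Combinatorics, Vol. 2, Cambridge
University Press, 1999.

\bibitem{St} E. Steingr\'{\i}msson, Statistics on ordered partitions of sets,
arXiv:math/0605670.

\bibitem{Wi} A. T. Wilson, An extension of MacMahon's equidistribution theorem to
ordered multiset partitions, Electron. J. Combin. 23(1) (2016), P1.5.

\bibitem{ZZ} J. Zeng and C. Zhang, A $q$-analog of Newton's series, Stirling
functions and Eulerian functions, Results Math. 25 (1994), 370--391.

\end{thebibliography}
\end{document}
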